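\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{p}}
\newcommand{\Qp}{\mathbb{Q}_{p}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\EA}{\mathcal{A}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\ord}{\mathrm{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Eigenvectors in Iwasawa modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Khare and Wintenberger that their splitting conjectures are equivalent to Leopoldt's conjecture. Its main tools are Hilbert's Theorem 90 and the reduction of a radical modulo a prime.
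\end{abstract}

\maketitle

\section{Introduction}

On a smooth projective curve over an algebraically closed field, a divisor whose class has finite order is the divisor of a root of a rational function, and it determines this radical up to a constant. Iwasawa (\cite{Iw64}, \cite{Iw73}) exploited the same phenomenon in the tower of fields $F(\mu_{p^n})$, for $F$ totally real and $p$ odd. There the minus parts of the $p$-class groups take the place of the torsion of the Jacobian, and roots of unity take the place of constants.

Khare and Wintenberger \cite{KW} carried the comparison over to generalised Jacobians, which correspond to ray class groups. Let $Q$ be a set of $m\geq 1$ primes of $F$, prime to $p$ and inert in the cyclotomic $\Zp$-extension $F_\infty/F$. The norm limits of the minus parts of the ray class groups modulo $Q$ and of the class groups fit into an exact sequence of $\Gal(F_\infty/F)$-modules
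\begin{equation}\label{tame}
0\rightarrow \Zp(1)^{m-1}\rightarrow \X_{\infty,Q}^-\rightarrow \X_\infty^-\rightarrow 0 .
\end{equation}
They conjectured that it splits up to isogeny, that is, after tensoring with $\Qp$. They conjectured the same for a sequence that records ramification at $p$, see (\ref{wild}) below. Their main result ties both conjectures to the following one.

\begin{conj}[Leopoldt]
The field $F$ has no $\Zp$-extension other than $F_\infty$.
\end{conj}

Namely, for $m=2$ the sequence (\ref{tame}) splits up to isogeny exactly when the group $M_Q$ of degree $0$ combinations of Frobenius elements at $Q$ is finite. Leopoldt's conjecture is equivalent to this splitting for all pairs $Q$, and also to the splitting of (\ref{wild}). These are Theorem 6.4, Corollary 6.5 and Proposition 6.6 of \cite{KW}. We reprove all three, the first for every $m$ (see Theorem \ref{main}, Corollary \ref{pairs} and Theorem \ref{atp}). The index computed in \cite[Theorem 7.1]{KW}, a separate result offered there in support of a reciprocity conjecture, is not considered here.

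The proof in \cite{KW} looks for a ramified quotient $\Zp(1)$ of $\X_{\infty,Q}^-$. It develops Kummer theory for the $p$-adic completion of $F^*$, with a criterion for ramification at $p$, and then uses the description by class field theory of the abelian extensions of $F$ unramified outside $p$. For (\ref{wild}) it also needs Iwasawa's structure theorem for local units. A second proof, sketched in \cite[\S 9]{KW}, rests on Poitou--Tate duality.

We ask instead whether the elements of $\X_\infty^-$ on which the Galois group acts by the cyclotomic character lift to elements of the same kind. On these eigenvectors the norm acts as multiplication by $p$, as it does on roots of unity. So their radicals generate the layers of a $\Zp$-extension, and Hilbert's Theorem 90 reverses the construction (\S\ref{eigen}). The obstruction to lifting is found by reducing one identity modulo $q$ (\S\ref{obstruction}). We need no duality theorem, no structure theory of Iwasawa modules and no computation of ranks of units. The proof of Theorem \ref{main} does not use class field theory.

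The closest earlier argument is Sharifi's proof \cite{Sharifi} of the reciprocity conjecture of \cite{KW}, which concerns direct limits of ray class groups. We take from it the idea of reducing radicals at $Q$ and lifting to decomposition groups. Proposition \ref{rec} is his theorem for inert primes, with a direct calculation in place of his comparison of cohomology sequences. The pairing of \S\ref{radicals} is Iwasawa's. Up to isogeny, the isomorphism in Proposition \ref{dictionary} is a known consequence of his theory of adjoints (cf. \cite[\S 3]{KW}), and the study of $\Zp$-extensions through Kummer generators of their layers is classical (cf. \cite{BP}, \cite{Greither}). What we add is the reduction of both splitting problems to eigenvectors, which lets one work with norm limits directly, and the argument at $p$.

\subsection{\it Notation}\label{notation}
We keep the standing hypotheses of \cite{KW}: $p$ is odd, and $F$ is a totally real number field with $[F(\mu_p):F]=2$. For $L\subset\overline F$ put $G_L=\Gal(\overline F/L)$. Let $c\in G_F$ be a complex conjugation and $\chi$ the $p$-adic cyclotomic character. Write $\mu=\mu_{p^\infty}$, and fix generators $\zeta_n$ of $\mu_{p^n}$ with $\zeta_{n+1}^p=\zeta_n$. Put $\f_n=F(\mu_{p^n})$ and $\f_\infty=F(\mu)$. The index $n$ is always large enough that $\chi(G_{\f_n})=1+p^n\Zp$.

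The group $\Gal(\f_\infty/F)=\langle c\rangle\times\Gamma$ is procyclic, and $\Gamma\simeq\Gal(F_\infty/F)$. Fix a topological generator $\gamma$ of $\Gamma$ and set
$$u=\chi(\gamma),\qquad \theta=\gamma-u\in\Lambda=\Zp[[\Gamma]].$$
The kernel of $\theta$ on a module $V$ is written $V[\theta]$. For an abelian group $A$ with an action of $c$, we let $A^-$ be the part of $A\otimes_\Z\Zp$ on which $c$ acts by $-1$. No completion is taken, and this functor is exact. Let $\EA_n^-$ be the minus part, in this sense, of the class group of $\f_n$, and let $\X_\infty^-=\varprojlim\EA_n^-$ under the norm maps $N$. Note that $G_F$ acts through $\chi$ on $\EA_n^-[\theta]$ and on $\X_\infty^-[\theta]$. Numbers and ideals are written multiplicatively, and ideal classes additively.

Let $G$ be the Galois group of the maximal abelian pro-$p$ extension of $F$ unramified outside $p$. By Hermite's theorem $G/pG$ is finite, so $G$ is a finitely generated $\Zp$-module. Define $\deg:G\rightarrow\Zp$ by $g|_{F_\infty}=\gamma^{\deg g}$. Its kernel $G^0$, which is $Y_\infty/(\gamma-1)Y_\infty$ in \cite{KW}, is the image of $G_{\f_\infty}$ in $G$. As $\Zp$-extensions are unramified outside $p$ (\cite[Proposition 13.2]{Washington}), Leopoldt's conjecture says that $G^0$ is finite, or equally that $\Hom(G^0,\Zp)=0$.

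\section{Radicals of ideals}\label{radicals}

Put $P=\overline F^*\otimes_\Z\Zp$. This group is $p$-divisible, its torsion subgroup is $\mu$, and its $G_L$-invariants are $L^*\otimes\Zp$. Let $P_n=(\f_n^*)^-\subset P$, and let $D_n$ be the minus part of the group of fractional ideals of $\f_n$. For a unit $\epsilon$ of $\f_n$, the quotient $\epsilon/c\epsilon$ is a root of unity by Kronecker's theorem. Hence the sequence
\begin{equation}\label{basic}
1\rightarrow\mu_{p^n}\rightarrow P_n\rightarrow D_n\rightarrow\EA_n^-\rightarrow 0
\end{equation}
is exact.

\begin{definition}
A radical of $\ia\in D_n$ is an element $\alpha\in P$ such that, for some $k$, we have $\alpha^{p^k}\in P_n$ and $(\alpha^{p^k})=\ia^{p^k}$.
\end{definition}

By (\ref{basic}) and the finiteness of $\EA_n^-$, \emph{the radicals of $\ia$ form exactly one coset of $\mu$}. The definition is compatible with products, with $\Zp$-powers, with the action of $G_F$, and with extension of ideals to $\f_{n+1}$. If $\ia$ has class $z\in\EA_n^-$ and radical $\alpha$, we may therefore set
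$$\langle\sigma,z\rangle=\sigma\alpha/\alpha\in\mu\qquad(\sigma\in G_{\f_\infty}).$$
This depends only on $\sigma$ and $z$, because $\sigma$ fixes $\mu$ and $P_n$. The pairing is continuous and bilinear, is unchanged when $z$ is extended to $\f_{n+1}$, and satisfies
\begin{equation}\label{equivariance}
\langle g\sigma g^{-1},gz\rangle=\langle\sigma,z\rangle^{\chi(g)}\qquad(g\in G_F).
\end{equation}

\begin{lemma}[Iwasawa]\label{pairing}
The character $\langle\,\cdot\,,z\rangle$ is unramified outside $p$, and is trivial only if $z=0$.
\end{lemma}

\begin{proof}
Modulo $p^k$-th powers in $\f_n^*\otimes\Zp$, the element $\alpha^{p^k}$ is represented by a number in $\f_n^*$ whose valuations are all divisible by $p^k$. Our character is the Kummer character of this number, so it is unramified outside $p$.

If it is trivial, then $\alpha\in\f_\infty^*\otimes\Zp$. Let $g$ be a topological generator of $\Gal(\f_\infty/\f_n)$. Then $g\alpha/\alpha\in\mu$, and $g-1$ maps $\mu$ onto itself since $\chi(g)\neq1$. So after multiplying $\alpha$ by a root of unity we have $\alpha\in\f_n^*\otimes\Zp$, and $\ia=(\alpha)$.
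\end{proof}

\section{Eigenvectors and $\Zp$-extensions}\label{eigen}

\begin{lemma}\label{norm}
We have $p^n\EA_n^-[\theta]=0$, and $\langle\sigma,Nz\rangle=\langle\sigma,z\rangle^p$ for $z\in\EA_{n+1}^-[\theta]$.
\end{lemma}

\begin{proof}
The group $G_{\f_n}$ acts on $\EA_n^-[\theta]$ both trivially and through $\chi$, which gives the first assertion. The extension of $Nz$ to $\f_{n+1}$ is the sum of the conjugates of $z$ over $\f_n$. This is $\sum_{i=0}^{p-1}(1+ip^n)z=pz$, as $p$ is odd and $p^{n+1}z=0$.
\end{proof}

\begin{prop}\label{dictionary}
There is an injective homomorphism with finite cokernel
$$\X_\infty^-[\theta]\rightarrow\Hom(G^0,\Zp),\qquad x=(x_n)\mapsto\psi_x,$$
such that $\langle\sigma,x_n\rangle=\zeta_n^{\psi_x(\sigma)}$ for all $n$ and all $\sigma\in G_{\f_\infty}$.
\end{prop}

\begin{proof}
By Lemma \ref{norm} the formula defines a continuous homomorphism $\psi_x:G_{\f_\infty}\rightarrow\Zp$. By (\ref{equivariance}) it is invariant under conjugation by $G_F$. Thus $G_F/\ker\psi_x$ is a central extension of a procyclic group, and so is abelian. Lemma \ref{pairing} now shows that $\psi_x$ factors through $G^0$, and that $\psi_x=0$ only for $x=0$.

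The decomposition groups above $p$ in $\Gal(\f_\infty/F)$ are open. So we can choose $g_0\in G_F$ which fixes every prime of $\f_\infty$ above $p$ and has $e=\chi(g_0)-1\neq0$. We show that $e$ kills the cokernel.

Extend a given $\psi\in\Hom(G^0,\Zp)$ to $G\simeq G^0\times\Zp$, and view it as a homomorphism on $G_F$. For each $n$, Hilbert's Theorem 90 gives $\alpha\in P$ with
$$\sigma\alpha=\zeta_n^{\psi(\sigma)}\alpha\qquad(\sigma\in G_{\f_n}).$$
For $g\in G_F$, such a $\sigma$ multiplies both $g\alpha$ and $\alpha^{\chi(g)}$ by $\zeta_n^{\chi(g)\psi(\sigma)}$. Hence
\begin{equation}\label{descent}
g\alpha/\alpha^{\chi(g)}\in\f_n^*\otimes\Zp .
\end{equation}
The case $g=c$ lets us replace $\alpha$ by $(\alpha/c\alpha)^{1/2}$, after which $a=\alpha^{p^n}$ lies in $P_n$. At a prime $w\nmid p$ of $\f_n$ we have $p^n\mid\ord_w(a)$, since $\psi$ is unramified there. At a prime $w\mid p$ we have $p^n\mid e\,\ord_w(a)$, since $g_0a/a^{\chi(g_0)}$ is a $p^n$-th power by (\ref{descent}). Therefore $\alpha^e$ is a radical of an element of $D_n$. The class $x_n$ of this element is killed by $\theta$, again by (\ref{descent}), and $\langle\sigma,x_n\rangle=\zeta_n^{e\psi(\sigma)}$. Lemmas \ref{norm} and \ref{pairing} give $Nx_{n+1}=x_n$. So $x=(x_n)$ lies in $\X_\infty^-[\theta]$, and $\psi_x=e\psi$.
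\end{proof}

\section{The obstruction to splitting}\label{obstruction}

Let $0\rightarrow I\rightarrow W\rightarrow V\rightarrow0$ be an exact sequence of $\Lambda$-modules with $\theta I=0$. Define $\partial:V[\theta]\rightarrow I$ by $\partial x=\theta y$, where $y\in W$ is any lift of $x$.

\begin{lemma}\label{split}
The sequence splits up to isogeny if and only if the image of $\partial$ is a torsion group.
\end{lemma}

\begin{proof}
The image of $\partial$ is $I\cap\theta W$. Tensor all modules with $\Qp$. An equivariant retraction $W\rightarrow I$ kills $\theta W$, and so forces $I\cap\theta W=0$. Conversely, if $I\cap\theta W=0$, then $I$ embeds in $W/\theta W$. This embedding has a retraction, since $\Lambda[1/p]/(\theta)=\Qp$ is a field.
\end{proof}

\subsection{\it Ramification at auxiliary primes}

Let $Q$ be a set of $m\geq1$ primes of $F$, prime to $p$ and inert in $F_\infty/F$. For each $q\in Q$ choose a place of $\overline F$ above $q$. Its decomposition group contains an element $\sigma_q$ which acts as $\gamma$ on $\f_\infty$, because $q$ is inert and $p$ is odd. If $\overline k$ is its residue field, then $\overline k^*\otimes\Zp=\mu$. So reduction is a $\Zp$-linear map $r_q$ to $\mu$, defined on the elements of $P$ of valuation $0$ at this place, and
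\begin{equation}\label{reduction}
r_q(\xi)=\xi\quad(\xi\in\mu),\qquad r_q(\sigma_q\alpha)=\sigma_q r_q(\alpha)=r_q(\alpha)^u .
\end{equation}

We recall how (\ref{tame}) arises. Above $q$ the field $\f_n$ has one prime, or two exchanged by $c$. They are inert in $\f_{n+1}$, so their residue fields contain $\mu_{p^n}$ but not $\mu_{p^{n+1}}$. In either case $\mu_{p^n}\rightarrow((\Oc_{\f_n}/q)^*)^-$ is an isomorphism, with inverse $r_q$. The minus part $\EA_{n,Q}^-$ of the ray class group of $\f_n$ modulo $\prod_{q\in Q}q$ therefore sits in an exact sequence
\begin{equation}\label{ray}
1\rightarrow\mu_{p^n}^Q/\mu_{p^n}\rightarrow\EA_{n,Q}^-\rightarrow\EA_n^-\rightarrow0 .
\end{equation}
Here $\mu_{p^n}$ is embedded diagonally, and for $b\in P_n$ prime to $Q$ the ray class of $(b)$ is the image of $(r_q(b))_q$. The limit under norms of these sequences of finite groups is (\ref{tame}), with first term $\Zp(1)^Q/\Zp(1)$.

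\begin{prop}[Sharifi]\label{rec}
For $z\in\EA_n^-[\theta]$ and $q,q'\in Q$, the map $\partial$ attached to (\ref{ray}) satisfies
$$(\partial z)_q/(\partial z)_{q'}=\langle\sigma_q^{-1}\sigma_{q'},z\rangle^u .$$
\end{prop}

\begin{proof}
Represent $z$ by $\ia\in D_n$ prime to $Q$, with radical $\alpha$. Write $\gamma\ia/\ia^u=(b)$ with $b\in P_n$, so that $\partial z=(r_q(b))_q$. Both $b$ and $\sigma_q\alpha/\alpha^u$ are radicals of $(b)$, so $b\alpha^u/\sigma_q\alpha\in\mu$. Applying $r_q$ and using (\ref{reduction}), we get
$$r_q(b)=b\alpha^u/\sigma_q\alpha .$$
Hence $r_q(b)/r_{q'}(b)=\sigma_{q'}\alpha/\sigma_q\alpha=\sigma_q\langle\sigma_q^{-1}\sigma_{q'},z\rangle$.
\end{proof}

\subsection{\it Ramification at $p$}

Here we use the Artin map to view class groups as Galois groups. Let $\mathfrak X$ be the minus part of the Galois group of the maximal abelian pro-$p$ extension of $\f_\infty$ unramified outside $p$. Let $J\subset\mathfrak X$ be generated by the inertia groups above $p$, so that $\mathfrak X/J=\X_\infty^-$. The module $\X_{\infty,p}^-$ of \cite{KW} is the largest quotient of $\mathfrak X$ in which $\Gamma$ acts on inertia through $\chi$, that is, $\mathfrak X/\theta J$. The second splitting conjecture concerns the sequence
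\begin{equation}\label{wild}
0\rightarrow J/\theta J\rightarrow\X_{\infty,p}^-\rightarrow\X_\infty^-\rightarrow0 .
\end{equation}

\begin{prop}\label{injective}
The map $\partial:\X_\infty^-[\theta]\rightarrow J/\theta J$ is injective.
\end{prop}

\begin{proof}
If $\partial x=0$, then $x$ has a lift $y\in\mathfrak X[\theta]$. Fix $n$, and let $B\subset P_n$ be the minus part of $\{b\in\f_n^*: b\equiv1\bmod p^{n+1}\}$. It is torsion-free and $G_F$-stable. Let $\ia\in D_n$ represent the image of $y$ in the minus part of the ray class group of $\f_n$ modulo $p^{n+1}$; the class of $\ia$ in $\EA_n^-$ is $x_n$. The group $G_F$ acts on this ray class through $\chi$, so $p^n$ kills it, as in Lemma \ref{norm}. Thus $\ia^{p^n}=(a)$ with $a\in B$, and each $g\ia/\ia^{\chi(g)}$ has a generator in $B$. Given a radical $\alpha$ of $\ia$ and $g\in G_F$, there is consequently a unique $\eta(g)\in\mu$ with
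\begin{equation}\label{eta}
g\alpha\equiv(\alpha\,\eta(g))^{\chi(g)}\pmod B .
\end{equation}
Since $G_F$ acts on $\mu$ through $\chi$, the map $\eta:G_F\rightarrow\mu$ is a homomorphism and does not depend on $\alpha$. It is continuous: if $\alpha^{p^n}=a$, it kills the stabiliser of $\alpha$ in $G_{\f_n}$. On $G_{\f_\infty}$ it equals $\langle\,\cdot\,,x_n\rangle$, so it is unramified outside $p$.

Let $w$ be a place of $\overline F$ above $p$, and put $U_w=\{v\in\overline F^*:|v-1|_w\leq|p|_w\}\otimes\Zp$. This subgroup of $P$ contains $B$, is stable under the decomposition group of $w$, and is torsion-free as $p$ is odd. It also contains a $p^n$-th root of $a$, because a number $b\equiv1\bmod p^{n+1}$ has the root $\exp(p^{-n}\log b)\equiv1\bmod p$. Taking this root of $a$ for $\alpha$ in (\ref{eta}), we see that $\eta$ is trivial on the decomposition group of $w$.

So $\eta$ is a character of $G_F$ of odd order, unramified everywhere, and it is killed by the class number $h$ of $F$. Hence $h\psi_x\equiv0\bmod p^n$. As $n$ is arbitrary, $\psi_x=0$, and $x=0$ by Proposition \ref{dictionary}.
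\end{proof}

\section{Equivalence with Leopoldt's conjecture}

A prime $q\nmid p$ is inert in $F_\infty/F$ exactly when $\deg\Frob_q\in\Zp^*$. In that case put $\phi_q=\Frob_q/\deg\Frob_q\in G$. This is the only element of degree $1$ in the decomposition group $\Zp\Frob_q$, so it is the image of $\sigma_q$. The Frobenius module of \cite{KW} is
$$M_Q=G^0\cap\sum_{q\in Q}\Zp\Frob_q=\sum_{q,q'\in Q}\Zp(\phi_{q'}-\phi_q).$$

\begin{theorem}\label{main}
Let $Q$ be a finite non-empty set of primes of $F$, prime to $p$ and inert in $F_\infty/F$. Then (\ref{tame}) splits up to isogeny if and only if $M_Q$ is finite.
\end{theorem}

\begin{proof}
The first term of (\ref{tame}) is torsion-free, so by Lemma \ref{split} the splitting is equivalent to $\partial=0$. Identify $\Zp(1)$ with $\Zp$ by means of $(\zeta_n)$. For $x\in\X_\infty^-[\theta]$, Proposition \ref{rec} applied to each $x_n$ gives
$$(\partial x)_q-(\partial x)_{q'}=u\,\psi_x(\phi_{q'}-\phi_q).$$
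So $\partial=0$ if and only if every $\psi_x$ kills $M_Q$. By Proposition \ref{dictionary} this means that every element of $\Hom(G^0,\Zp)$ kills $M_Q$. As $G^0$ is finitely generated, this holds if and only if $M_Q$ is finite.
\end{proof}

\begin{cor}\label{pairs}
If Leopoldt's conjecture holds, then (\ref{tame}) splits up to isogeny for every such $Q$. If it fails, there is a pair $Q=\{q,q'\}$ for which (\ref{tame}) does not split up to isogeny.
\end{cor}

\begin{proof}
If $G^0$ is finite, so is every $M_Q$. Otherwise choose $\psi\in\Hom(G,\Zp)$ which is non-zero on $G^0$. The function $\psi/\deg$ is continuous and non-constant on the open set $\deg^{-1}(\Zp^*)$. Frobenius elements are dense in $G$ by Chebotarev's theorem, so there are inert primes $q,q'\nmid p$ with $\psi(\phi_q)\neq\psi(\phi_{q'})$. Then $M_{\{q,q'\}}$ is infinite.
\end{proof}

\begin{theorem}\label{atp}
The sequence (\ref{wild}) splits up to isogeny if and only if Leopoldt's conjecture holds.
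\end{theorem}

\begin{proof}
By Lemma \ref{split} and Proposition \ref{injective}, it splits up to isogeny if and only if $\X_\infty^-[\theta]$ is a torsion group. By Proposition \ref{dictionary} this is equivalent to $\Hom(G^0,\Zp)=0$.
\end{proof}

\end{document}
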